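# Long birational extremal rays in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreatta and Occhetta proved, in every characteristic, that a non-nef extremal ray of length $n-1$ on a smooth projective $n$-fold comes from the blow-up of a point. We extend this to blow-ups of smooth centres of any codimension. We also prove that every non-nef ray of length $n-2$ can be contracted, and we classify these contractions, apart from one subcase in characteristic 2. The method also proves the Andreatta–Wiśniewski conjecture on fibres of minimal dimension for divisorial rays.

## 1. Results

We work over an algebraically closed field $k$ of characteristic $p\ge 0$. Let $X$ be a smooth projective variety of dimension $n$, and let $R$ be a $K_X$-negative extremal ray. We assume throughout that $R$ is **non-nef**: there is a prime divisor $E$ with $E\cdot R<0$. Put
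$$l=l(R)=\min\{-K_X\cdot C : C \text{ a rational curve},\ [C]\in R\}.$$
A rational curve attaining the minimum is called **minimal**.

Let $d(R)$ be the largest dimension of a subvariety all of whose curves lie in $R$. If the contraction of $R$ exists, $d(R)$ is its maximal fibre dimension. For $p>0$ its existence is not known in general.

### Previous results

In arbitrary characteristic, Kollár [Ko91] contracted and classified extremal rays for $n=3$. Andreatta and Occhetta [AO, Theorem 1.1], using work of Kachi and Kollár [KK], proved that $l\ge n-1$ characterizes the blow-up of a smooth point. To my knowledge this is still the best such result valid in all dimensions and characteristics.

In characteristic zero, [AO, Theorems 5.2 and 5.3] treat the cases $d(R)=l$ and $l=n-2$, extending [An] and [AW93]. Those proofs depend on the contraction theorem and on Kodaira-type vanishing. The later work of Höring–Novelli [HN] and Dewer [De] on maximal and submaximal length is also in characteristic zero.

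### New results

**Theorem 1.** *In every characteristic, $d(R)\ge l$. Equality holds if and only if the contraction $\varphi:X\to X'$ of $R$ exists and is the blow-up of a smooth projective variety along a smooth subvariety of codimension $l+1$.*

Since $d(R)\le n-1$, the case $l\ge n-1$ is the main theorem of [AO].

**Theorem 2.** *Let $n\ge3$ and $l\ge n-2$. In every characteristic the contraction $\varphi:X\to X'$ of $R$ exists, with $X'$ projective and with exceptional locus $E$. One of the following holds.*

* *(a) $X'$ is smooth and $\varphi$ is the blow-up of a point.*
* *(b) $X'$ is smooth and $\varphi$ is the blow-up of a smooth curve.*
* *(c) $\varphi(E)$ is a point, $E$ is an integral quadric in $\mathbb P^n$, and $\mathcal O_E(E)=\mathcal O(-1)$.*
* *(d) $\varphi(E)$ is a point and $E\cdot C=-2$ for minimal curves $C$. If $p\neq2$ or $n$ is odd, then $E\cong\mathbb P^{n-1}$ and $\mathcal O_E(E)=\mathcal O(-2)$.*

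In case (d) with $p=2$ and $n$ even, I construct the contraction but do not identify $E$.

**Theorem 3.** *Suppose that the contraction $\varphi:X\to X'$ of $R$ exists, as it always does for $p=0$. Let $F$ be an irreducible component of a fibre with $\dim F=l$. Then $F\cong\mathbb P^l$ and $F$ is the whole fibre. Over a neighbourhood of $\varphi(F)$, the map $\varphi$ is the blow-up of a smooth variety along a smooth centre.*

This is the divisorial case of [AW97, Conjecture 2.6], in the form stated in [HN]. Nothing is assumed about the other components or the other fibres. Over $\mathbb C$ it was known that the normalization of $F$ is $\mathbb P^l$ [AO, Theorem 5.1]. The full conclusion was known for $l=1$ [AW97, Corollary 1.16], and when the whole fibre has dimension $l$ [AW93, AO].

**Corollary 4.** *Let $Y$ be a smooth projective variety of dimension $m\ge3$, in any characteristic, and let $A$ be an ample line bundle. Then $K_Y+(m-1)A$ is nef unless $(Y,A)$ is $(\mathbb P^m,\mathcal O(1))$, a quadric with $\mathcal O(1)$, or a $\mathbb P^{m-1}$-bundle over a curve with $A=\mathcal O(1)$ on the fibres. If $-K_Y\equiv mA$, then $Y$ is a quadric.*

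Over $\mathbb C$ this is due to Fujita [Fu], Ionescu [Io] and Kobayashi–Ochiai [KO]. For earlier characteristic-free results see [KK].

The main new tool is Proposition 3.1. It determines the normal bundle of a rational curve from an Euler characteristic, without generic smoothness or vanishing theorems.

## 2. Minimal curves

All minimal curves have the same class $\beta$, which is not a sum of two or more classes of rational curves. Put $L=\mathcal O_X(-E)$ and $a=L\cdot\beta>0$.

The unpointed genus zero stable maps of class $\beta$ are exactly the normalizations of minimal curves. Their automorphism group schemes are trivial, so they have a fine projective moduli scheme $V$ [AbO]. We keep its natural scheme structure. Let $\pi:U\to V$ be the universal $\mathbb P^1$-bundle and $e:U\to X$ the evaluation map. Since $\pi_*e^*\mathcal O(E)=0$, the map $e$ factors through $E$.

Put $V_x=e^{-1}(x)$ and $U_x=V_x\times_VU$, with tautological section $\sigma$. For a closed set $Z\subset E$, let $\Lambda(Z)$ be the union of the minimal curves meeting $Z$. It is closed. We use the following standard facts [Ko96, II.1, II.4, II.5, III.1].

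**(F1)** Every component of $U$ has dimension at least $n+l-2$. Hence every component of $V_x$ has dimension at least $l-1$.

**(F2)** By bend-and-break, $U_x\to X$ is finite over $X\setminus\{x\}$. Thus, if $V_x\ne\emptyset$, then $\dim\Lambda(x)=\dim V_x+1$ and every component of $\Lambda(x)$ has dimension at least $l$.

**(F3)** Every curve in $\Lambda(Z)$ is numerically equivalent on $E$ to a linear combination of minimal curves and curves in $Z$. The same holds if one uses only the curves of one component of $V$.

**(F4)** A component of $U$ dominating $E$ has dimension at least $n+l+a-3$. This observation of [AO] is the estimate [Ko96, II.1.3] on the local complete intersection $E$, where $-K_E\cdot\beta=l+a$.

**(F5)** There is a nef divisor $H$ with $H^\perp\cap\overline{NE}(X)=R$ such that $H-E$ and $H-K_X-E$ are ample.

If $H|_E$ is semiample, then so is $H$, and the contraction of $R$ exists. For $p=0$ this follows from the base point free theorem. For $p>0$ it follows from Keel's theorem [Ke]: a nef line bundle is semiample if its restriction to the union of the subvarieties on which it is not big is semiample. That union lies in $E$ because $H-E$ is ample.

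The next lemma follows ideas of Kebekus [Keb]. We include a proof to keep track of the characteristic.

**Lemma 2.1.** *Suppose a line bundle $A$ on $X$ has degree $\alpha$ on $\beta$, where either $\alpha=1$, or $\alpha=2$ and $p\ne2$. Let $F\subset X$ be a subvariety and $y\in F$ a general point. Then every minimal curve in $F$ through $y$ is smooth at $y$.*

*Proof.* Suppose not. Consider the length two subschemes of fibres of $\pi$ which $e$ maps to a reduced point, using only fibres that map into $F$. They form a closed subset of the relative Hilbert scheme, finite over $V$. Some component $S$ of it has $\dim S\ge\dim F$.

Fix $s\in S$ and a general point $u$ of the fibre $U_s$. Since $\dim U_S>\dim F$, some curve in $U_S$ through $u$ is contracted by $e$. Its normalization $B$ gives a ruled surface $\pi:U_B\to B$ with a contracted section $\sigma_0$ through $u$. The image $e(U_B)$ is a surface, so $\sigma_0^2<0$. Therefore, of any two disjoint sections, one is $\sigma_0$. This remains true after finite base change.

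After base change, the family of length two subschemes is a sum of sections $\Sigma=\sigma_1+\sigma_2$. The map $e|_\Sigma$ factors through a map $z:B\to X$. Indeed, either $\Sigma$ is reduced, or $\sigma_1=\sigma_2$ and the vertical derivative of $e$ vanishes along $\sigma_1$. Let $\mathcal W$ be the preimage of $z^*A\otimes1$ under the surjection
$$\pi_*e^*A\longrightarrow z^*A\otimes\pi_*\mathcal O_\Sigma .$$

If $\alpha=1$, then $\mathcal W$ has rank one and defines a section disjoint from $\sigma_1$. If $\alpha=2$, then $\mathcal W$ is a base point free pencil of degree two on every fibre. As $p\neq2$, its ramification points form two disjoint sections after a further base change.

In both cases we have two disjoint sections meeting $U_s$ in a finite set that depends only on $s$. One of them passes through $u$, contradicting the generality of $u$. ∎

**Lemma 2.2.** *Suppose that all minimal curves through $x$ are smooth at $x$. Let $G$ be the exceptional divisor of $\mathrm{Bl}_xX$.*

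1. *The map $U_x\to X$ lifts to $\hat e:U_x\to \mathrm{Bl}_xX$, with $\hat e^*G=\sigma$.*
2. *The line bundle $\psi=\mathcal O(-\sigma)|_\sigma$ has positive degree on every curve in $V_x$. If $A\cdot\beta=\alpha$, then $\hat e^*(A-\alpha G)=\pi^*\psi^{\alpha}$.*
3. *The strict transform of a minimal curve through $x$ meets only finitely many other such strict transforms.*

*Proof.* The preimage of $x$ in $U_x$ contains $\sigma$ and meets each fibre in one reduced point. So it equals $\sigma$, which gives (1).

The bundle $e^*A(-\alpha\sigma)$ is trivial on fibres, and restricting it to $\sigma$ gives the formula in (2). Take $A$ ample. On the ruled surface over a curve in $V_x$ we have $0<(e^*A)^2=\alpha^2\deg\psi$.

Finally, $A-\alpha G$ has degree zero on a strict transform $\hat C$. By (2), every curve in $\hat e^{-1}(\hat C)$ is a fibre of $\pi$. This gives (3). ∎

## 3. The normal bundle of an isolated curve

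**Proposition 3.1.** *Let $Y$ be a smooth projective variety of dimension $n\geq 2$. Let $f:\mathbb P^1\to Y$ be birational onto a curve $C$ with $-K_Y\cdot C=1$. Assume that:*

1. *$D\cdot C<0$ for some effective divisor $D$;*
2. *in some neighbourhood of $f$ in $\mathrm{Hom}(\mathbb P^1,Y)$, every map whose image meets $C$ has image $C$.*

*Then $f$ is an embedding and $N_{C/Y}\cong\mathcal O^{n-2}\oplus\mathcal O(-1)$.*

Step 3 below is inspired by the use of the Kodaira–Spencer map in [BKR].

*Proof.* Choose three points at which $f$ is an immersion, and local hypersurfaces transversal to $f$ at these points. Let $M\subset\mathrm{Hom}(\mathbb P^1,Y)$ be the slice near $f$ on which the three points map into these hypersurfaces. Then
$$T_fM\cap df\,H^0(T_{\mathbb P^1})=0 .$$
Locally, $M$ is cut out by $h^1(f^*T_Y)+3$ equations in a smooth scheme of dimension $h^0(f^*T_Y)$. Its expected dimension is $n-2$.

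Let $u:\mathbb P^1\times M\to Y$ be the evaluation map. After shrinking $M$, assumption (2) gives $u^{-1}(C)=\mathbb P^1\times\{f\}$ as sets. So $u$ is quasi-finite along this fibre. By (1) its image lies in $D$, so $\dim_fM\le n-2$. Hence we may assume that $M$ is a local complete intersection of pure dimension $n-2$. Put $(A,\mathfrak m)=\widehat{\mathcal O}_{M,f}$.

Let $\mathfrak Y$ be the formal completion of $Y$ along $C$, and let $\mathfrak U$ be that of $\mathbb P^1\times M$ along $\mathbb P^1\times\{f\}$. The map $\mathfrak U\to\mathfrak Y$ is finite. Let $\mathcal G$ be the direct image of $\mathcal O_{\mathfrak U}$. It is a coherent torsion sheaf on the regular formal scheme $\mathfrak Y$. Its determinant is the line bundle of its support divisor, counted with multiplicities [KM]. We study the integer
$$\delta=\deg f^*\det\mathcal G$$
in two ways.

**Step 1: $\delta<0$.** Filter $A$ with quotients $A/\mathfrak p$, for primes $\mathfrak p$. This filters $\mathcal G$ by the direct images $\mathcal G_{\mathfrak p}$ of the structure sheaves of $\mathfrak U_{\mathfrak p}=\mathbb P^1\times\mathrm{Spf}(A/\mathfrak p)$. The affine rings of $\mathfrak U_{\mathfrak p}$ have dimension $\dim A/\mathfrak p+1$. They are domains, since they embed in $(A/\mathfrak p)[[t]]$.

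If $\mathfrak p$ is not minimal, then $\mathcal G_{\mathfrak p}$ is supported in codimension at least two and has trivial determinant.

If $\mathfrak p$ is minimal, the image $D_{\mathfrak p}$ of $\mathfrak U_{\mathfrak p}$ is a prime Cartier divisor on every nonempty affine open set. Thus $\det\mathcal G_{\mathfrak p}=\mathcal O(\mu D_{\mathfrak p})$ with $\mu\ge1$. Write $D=jD_{\mathfrak p}+D'$ on $\mathfrak Y$, with $j\ge 0$ and $D'$ effective not containing $D_{\mathfrak p}$.

The equation of $D'$ pulls back to a nonzero section on $\mathfrak U_{\mathfrak p}$. A line bundle of negative degree on $\mathfrak U_{\mathfrak p}$ has no nonzero section, as the $\mathfrak m$-adic filtration shows. So $D'\cdot C\ge0$, and therefore $D_{\mathfrak p}\cdot C<0$. Summing over the filtration gives $\delta<0$.

**Step 2: a formula for $\delta$.** The scheme $Q=\mathbb P^1\times\mathbb P^1\times M$ is Gorenstein of dimension $n$. Put
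$$W=\mathbb P^1\times_Y(\mathbb P^1\times M)\subset Q,$$
and let $q:W\to\mathbb P^1$ be the first projection, which is finite. The support of $W$ consists of the diagonal $\Gamma\subset\mathbb P^1\times\mathbb P^1\times\{f\}$ and finitely many points.

Let $r$ be the multiplicity of $W$ along $\Gamma$. Let $\tau$ be the length of the maximal zero-dimensional subsheaf of $\mathcal O_W$, and let $\mathcal O_{W'}$ be the quotient by that subsheaf.

Let $\mathcal K=\mathbf L(f\times u)^*\mathcal O_{\Delta_Y}$, with homology sheaves $\mathcal T_i$. Then $\mathcal T_0=\mathcal O_W$, and the $q_*\mathcal T_i$ are the homology sheaves of $\mathbf Lf^*\mathcal G$. Duality for the regular embedding of the diagonal gives
$$\mathcal K\cong \mathbf R\mathcal Hom(\mathcal K,\mathrm{pr}_1^*f^*\omega_Y)[n].$$
Each $\mathcal T_i$ has support of dimension at most one, so $\mathcal Ext^j(\mathcal T_i,\mathcal O_Q)=0$ for $j<n-1$. It follows that $\mathcal T_i=0$ for $i\ge2$, and that
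$$\mathcal T_1\cong\mathcal Ext^{n-1}(\mathcal O_W,\mathrm{pr}_1^*f^*\omega_Y)\cong\omega_{W'}\otimes\omega_Q^{-1}\otimes \mathrm{pr}_1^*f^*\omega_Y .$$
The line bundle $\omega_Q^{-1}\otimes \mathrm{pr}_1^*f^*\omega_Y$ has degree $4-1=3$ on $\Gamma$. Hence $\chi(\mathcal T_1)=-\chi(\mathcal O_{W'})+3r$.

The complex $\mathbf Lf^*\mathcal G$ has rank zero, so its degree equals its Euler characteristic. Thus
$$\delta=\chi(\mathcal T_0)-\chi(\mathcal T_1)=2\chi(\mathcal O_{W'})+\tau-3r. \tag{3.1}$$

**Step 3: $\mathrm{Hom}(q_*\mathcal O_W,\mathcal O_{\mathbb P^1})=k$.** Put $\mathcal F=f_*\mathcal O_{\mathbb P^1}$. The group in question is the $A$-module $\mathrm{Hom}(\mathcal G,\mathcal F)$, which is killed by a power of $\mathfrak m$. Its submodule killed by $\mathfrak m$ is $\mathrm{End}(\mathcal F)$, which equals $k$ because $f$ is birational onto $C$. So it suffices to show that an element $\lambda$ killed by $\mathfrak m^2$ is killed by $\mathfrak m$.

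Choose dual bases $t_i$ of $\mathfrak m/\mathfrak m^2$ and $\xi_i$ of $T_fM$, and view the $\xi_i$ as derivations $\mathcal O_Y\to\mathcal F$. Then
$$\mathcal G/\mathfrak m^2\mathcal G=\mathcal F\oplus\bigoplus_i\mathcal Ft_i,$$
where $h\in\mathcal O_Y$ acts as multiplication by $f^*h+\sum\xi_i(h)t_i$. On $\mathcal Ft_i$ the map $\lambda$ is a scalar $c_i$. On the first summand it is a $k$-linear map of sheaves $\theta:\mathcal F\to\mathcal F$. With $\xi=\sum c_i\xi_i$, the $\mathcal O_Y$-linearity of $\lambda$ says that
$$\theta(hg)+\xi(h)g=h\,\theta(g).$$

Put $v(g)=g\theta(1)-\theta(g)$. Then $v(f^*h)=\xi(h)$. So $v$ is a derivation on the dense open set where $\mathcal O_Y\to\mathcal F$ is onto. As $\mathcal F$ is torsion-free on $C$, it is a derivation everywhere. Thus $v$ is a global vector field on $\mathbb P^1$ with $\xi=df(v)$. By the choice of the slice, $\xi=0$. So all $c_i$ vanish, as required.

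**Step 4: conclusion.** Restriction to $\Gamma$ splits off the constants, so $q_*\mathcal O_{W'}=\mathcal O\oplus\mathcal I$ with $\mathcal I$ locally free of rank $r-1$. By Step 3, $\mathrm{Hom}(\mathcal I,\mathcal O)=0$. So every summand of $\mathcal I$ has positive degree, and $\chi(\mathcal O_{W'})\ge2r-1$. Step 1 and (3.1) now give
$$0>\delta\ge r-2+\tau .$$
Hence $r=1$ and $\tau=0$, which means that $W=\Gamma$ as schemes.

In particular $\mathbb P^1\times_Y\mathbb P^1$ is the diagonal, so $f$ is an embedding. Moreover $u^{-1}(C)=\mathbb P^1\times\{f\}$ as schemes. This gives a surjection $N_{C/Y}^*\to\mathcal O_C\otimes\mathfrak m/\mathfrak m^2$. The source has rank $n-1$ and degree $1$, and the target has rank at least $n-2$. So the target has rank $n-2$ and the kernel is $\mathcal O(1)$. This extension splits. ∎

## 4. Projective spaces in the exceptional divisor

**Proposition 4.1.** *Let $F\subset E$ be a subvariety of dimension $l$ which is an irreducible component of $\Lambda(F)$. Then $a=1$, the divisor $E$ is smooth along $F$, $(F,L)\cong(\mathbb P^l,\mathcal O(1))$, and $N_{F/E}$ is trivial.*

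*Moreover, let $Z\subset\mathrm{Hilb}(E)$ be the open subscheme parametrizing the copies of $\mathbb P^l$ in $E_{\rm sm}$ that have trivial normal bundle in $E$ and whose lines are minimal curves. Then $Z$ is smooth, and its universal family maps isomorphically onto an open set $E^\circ\subset E$. Thus $F$ is a fibre of a $\mathbb P^l$-bundle $g:E^\circ\to Z$.*

*Proof.* Let $\Omega\subset X$ be the complement of the other components of $\Lambda(F)$. A minimal curve meeting both $F$ and $\Omega$ lies in $F$. So for $y\in F\cap\Omega$, the scheme $V_y$ is nonempty and of pure dimension $l-1$, by (F1) and (F2). A component of $U$ meeting $V_y$ therefore dominates $E$ and has dimension $n+l-2$. By (F4), $a=1$.

Fix a general point $y\in F\cap\Omega$. Then $F$ is smooth at $y$. By Lemma 2.1, so is every minimal curve through $y$.

**Step 1: every minimal curve $C$ through $y$ is smooth, with**
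$$N_{C/X}\cong\mathcal O(1)^{l-1}\oplus\mathcal O^{n-l-1}\oplus\mathcal O(-1). \tag{4.1}$$

If $l=1$, then $C=F$ and Proposition 3.1 applies directly.

Let $l\ge2$, and let $T$ be the intersection of $l$ general hypersurfaces of large degree through $y$. Then $T$ is smooth, $T\cap F$ is finite and reduced at $y$, and $T\cap C=\{y\}$. Put $Y=\mathrm{Bl}_TX$. The strict transform $\tilde C$ satisfies $-K_Y\cdot\tilde C=l-(l-1)=1$, and the pullback of $E$ is negative on it.

Consider a deformation of $\tilde C$ in a small neighbourhood of it in $\mathrm{Hom}(\mathbb P^1,Y)$. Its image $C'$ in $X$ is a minimal curve that meets $T$ and $\Omega$ and avoids $(T\cap F)\setminus\{y\}$. If the deformation meets $\tilde C$, then $C'\subset F$, and hence $y\in C'$. Near $\tilde C$, the strict transform of $F$ is $\mathrm{Bl}_yF$. So Lemma 2.2(3) leaves only finitely many possibilities for $C'$, and we can exclude those different from $C$ by shrinking the neighbourhood.

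Proposition 3.1 shows that $\tilde C$ is smooth, with normal bundle $\tilde N=\mathcal O^{n-2}\oplus\mathcal O(-1)$. Hence $C$ is smooth too. Its normal bundle $N$ satisfies $N(-1)\subset\tilde N\subset N$. Therefore all summands of $N$ have degree at most one, and $h^1(N(-1))\le1$. Also $\deg N=l-2$ and $h^0(N(-1))\ge\dim V_y=l-1$. Together these give (4.1).

**Step 2: there is a finite, unramified, birational map $\nu:\mathbb P^l\to F$.** This step follows Mori [Mo79].

By (4.1), $V_y$ is smooth, $U$ is smooth along $V_y$, and $de$ has rank $n-1$ there. The map $\hat e:U_y\to\mathrm{Bl}_yX$ is unramified, because in the normal directions its differential is the subbundle inclusion $H^0(N(-y))\otimes\mathcal O\to N(-y)$.

Restricting to $\sigma$ gives a finite étale map $V_y\to\mathbb P(T_yF)=\mathbb P^{l-1}$. So a connected component $V_0$ of $V_y$ is isomorphic to $\mathbb P^{l-1}$. The $\mathbb P^1$-bundle over $V_0$ has a section with normal bundle $\mathcal O(-1)$. It is therefore the blow-up of $\mathbb P^l$ at a point $o$.

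We obtain a finite map $\nu:\mathbb P^l\to F$ that embeds every line through $o$ and satisfies $\nu^{-1}(y)=\{o\}$. It is unramified away from $o$ because $\hat e$ is. It is unramified at $o$ because the lines through $o$ are embedded. So $\nu$ is an isomorphism over a neighbourhood of $y$.

We have $\nu^*L=\mathcal O(1)$. Every minimal curve through $y$, or through a general point of $F$, therefore lifts to a line. In particular $V_y=V_0$ is connected.

**Step 3: $E$ is smooth along $F$.** Over a neighbourhood of $y$, the map $U\to E$ is proper and surjective with smooth source, and its fibre over $y$ is connected. By Stein factorization, $\widehat{\mathcal O}_{E,y}$ embeds in a completed local ring of a normal variety. So it is a domain. Since $de$ has rank $n-1$, this domain of dimension $n-1$ surjects onto a regular local ring of dimension $n-1$. Hence $E$ is smooth at $y$.

Put $N_\nu=\nu^*T_X/T_{\mathbb P^l}$. The differential of the equation of $E$ gives a map $N_\nu\to\mathcal O(-1)$, which is nonzero at $o$. On each line through $o$, (4.1) identifies it with a nonzero map
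$$\mathcal O^{n-l-1}\oplus\mathcal O(-1)\to\mathcal O(-1).$$
Such a map is surjective, and its kernel is a trivial bundle. Thus $E$ is smooth along $F$, and $\nu^*T_E/T_{\mathbb P^l}$ is trivial on all lines through $o$.

The pullback of this bundle to $\mathrm{Bl}_o\mathbb P^l$ therefore comes from $V_y$. It is also trivial on $\sigma$. So $\nu^*T_E/T_{\mathbb P^l}$ is trivial.

**Step 4: $\nu$ is injective.** Let $U^{\rm fr}\subset U$ be the open set of pointed curves $f:\mathbb P^1\to E_{\rm sm}$ with $f^*T_E$ globally generated. The map $U^{\rm fr}\to E$ is smooth [Ko96, II.3.5]. Hence every component of $B=\mathbb P^l\times_EU^{\rm fr}$ dominates $\mathbb P^l$.

For a point of $B$ over $z\in\mathbb P^l$, consider the condition that its curve is the image of a line through $z$. This condition is closed, and by Step 2 it holds for general $z$. So it holds on all of $B$.

Suppose $\nu(z_1)=\nu(z_2)$, and take a line $\ell_2$ through $o$ and $z_2$. By Step 3, the curve $\nu(\ell_2)$ gives a point of $B$ over $z_1$. So $\nu(\ell_2)=\nu(\ell_1)$ for some line $\ell_1\ni z_1$. As $\nu$ is an isomorphism over a neighbourhood of $y$, we get $\ell_1=\ell_2$. This line is embedded by $\nu$, so $z_1=z_2$. Thus $\nu$ is an isomorphism.

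**Step 5: the bundle structure.** Triviality of the normal bundles shows that $Z$ is smooth and that its universal family $P\to E$ is étale.

The proper map $U\to E$ is smooth along $V_y\cong\mathbb P^{l-1}$. So for $x$ near $y$, the scheme $V_x$ is irreducible of dimension $l-1$, and $\Lambda(x)$ is irreducible of dimension $l$. Any member of $Z$ through such an $x$ equals $\Lambda(x)$. The separated étale map $P\to E_{\rm sm}$ is thus generically injective, and hence an open immersion. ∎

## 5. Proofs of Theorems 1 and 3

We recall the usual blow-down argument, as in [Mo82].

**Lemma 5.1.** *Let $\varphi:X\to X'$ be the contraction of $R$. Suppose that, over an open subset of $X'$, we have $E=E^\circ$ and the fibres of $\varphi|_E$ are set-theoretically those of $g$. Then over that subset $X'$ is smooth, $Z$ embeds in $X'$, and $\varphi$ is the blow-up along $Z$.*

*Proof.* A fibre $F$ over $x'$ has conormal bundle $N^*=\mathcal O^{n-l-1}\oplus\mathcal O(1)$. We have $H^1(S^jN^*)=0$ for all $j\ge0$, and $\bigoplus_j H^0(S^jN^*)$ is a polynomial ring in $n$ variables of degree one. By the theorem on formal functions, $X'$ is smooth at $x'$, with $\mathfrak m_{x'}/\mathfrak m_{x'}^2=H^0(N^*)$ and $\mathfrak m_{x'}\mathcal O_X=\mathcal I_F$.

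So the proper injective map $Z\to X'$ is unramified, and hence an embedding. The $l+1$ local equations of $Z$ span $H^0(F,L)\subset H^0(N^*)$, so they generate $\mathcal O_X(-E)$ near $F$. The induced map $X\to\mathrm{Bl}_ZX'$ is finite and birational, so it is an isomorphism. ∎

**Proof of Theorem 1.** Facts (F2) and (F3) give $d(R)\ge l$. A smooth blow-up gives equality.

Suppose that $d(R)=l$. Then $\dim V_x\le l-1$ for all $x$, so $e(U)=E$ by (F1). Every $x\in E$ lies on a component $F$ of $\Lambda(x)$, and $\dim F=l$. By (F3), $\dim\Lambda(F)\le l$. So Proposition 4.1 applies. Thus $E=E^\circ$, and $g:E\to Z$ is a $\mathbb P^l$-bundle over a smooth projective variety.

Every curve $C$ in $R$ lies in a fibre of $g$. Otherwise $g^{-1}(g(C))\subset\Lambda(C)$ would have dimension $l+1$, with all its curves in $R$.

Write $H|_E=g^*A$. By (F5), $H|_E-K_E$ is ample. By the cone theorem on the smooth variety $E$, the face of $\overline{NE}(E)$ on which $H$ vanishes is therefore spanned by finitely many curves. These curves lie in $R$, so $g_*$ kills the face. Since $g_*\overline{NE}(E)=\overline{NE}(Z)$, Kleiman's criterion shows that $A$ is ample.

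Thus $H|_E$ is semiample and the contraction exists. Lemma 5.1 finishes the proof. ∎

**Proof of Theorem 3.** Let $y\in F$ lie on no other component of the fibre. Apply the Miyaoka–Mori theorem [Ko96, II.5.8] to a curve in $F$ through $y$ and the nef divisor $H$. It gives a rational curve through $y$ of $H$-degree zero. Choose such a curve of least anticanonical degree $b$.

Its deformations form a family of dimension at least $n+b-3$, and they lie in $E$. Those through $y$ form an unsplit family of dimension at least $b-1$. By bend-and-break they sweep out a subset of $F$ of dimension at least $b$. Hence $b=l$.

So $F\subset\Lambda(F)$. Since $\Lambda(F)$ lies in the fibre, Proposition 4.1 applies.

If the fibre were larger than $F$, then by connectedness it would contain an irreducible curve $C\not\subset F$ meeting $F$. The set $g^{-1}(g(C\cap E^\circ))$ would be an irreducible subset of the fibre, of dimension $l+1$, containing $F$. This is impossible, so $F$ is the whole fibre.

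The nearby fibres of $\varphi|_E$ lie in $E^\circ$ and have dimension at most $l$. They are connected unions of fibres of $g$, so they are single fibres of $g$. Now apply Lemma 5.1. ∎

## 6. Proof of Theorem 2

The case $p=0$ is in [AO], and the case $n=3$ is in [Ko91]. If $d(R)=l$, Theorem 1 gives (a) or (b). So we assume
$$p>0,\qquad m:=n-1\ge3,\qquad l=m-1,\qquad d(R)=m .$$
Then all curves in $E$ lie in $R$. Consequently $H|_E\equiv0$, the bundle $L|_E$ is ample, and $-K_E\equiv(1+l/a)L$. From now on $L$ denotes $L|_E$.

### 6.1. Preparations

**Lemma 6.1.** *Minimal curves cover $E$. Moreover $a\le2$ and $\rho(E)=1$.*

*Proof.* Let $U'$ be a component of $U$. By (F1) and (F2),
$$2m-2\le\dim U'\le2\dim e(U')-1 .$$
So $e(U')=E$ and $\dim U'\le2m-1$. Then (F4) gives $a\le2$.

Take two components of $U$. Their curves through a smooth point of $E$ sweep out subvarieties of dimension at least $m-1$. These meet in dimension at least $m-2\ge1$. By (F3), all minimal curves are therefore numerically equivalent on $E$.

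If $\Lambda(\Lambda(x))=E$ for some $x$, then $\rho(E)=1$ by (F3). Otherwise Proposition 4.1 applies to every component of every $\Lambda(x)$. Then $a=1$, and $g:E\to Z$ is a $\mathbb P^{m-1}$-bundle over a curve. We get
$$0\equiv K_E+mL=g^*(K_Z+\det g_*L). \tag{6.1}$$
The bundle $g_*L$ is ample of rank $m$. So $Z=\mathbb P^1$ and $2=\deg g_*L\ge m$, a contradiction. ∎

We do not yet know that $E$ is normal, and it need not be $\mathbb Q$-factorial. The next lemma gets around this.

**Lemma 6.2.** *Let $x$ be a smooth point of $E$, and let $N\subset U_x$ be the preimage of $E\setminus\{x\}$.*

1. *If $a=2$, then $N\to E\setminus\{x\}$ is finite, flat and surjective.*
2. *If $a=1$ and $\Lambda(x)\ne E$, then $\Lambda(x)$ is the support of an effective Cartier divisor on $E$.*

*Proof.* The map $N\to E\setminus\{x\}$ is finite by (F2). Let $N'\to N$ be the $\mathbb G_m$-torsor of maps $f:\mathbb P^1\to X$ of class $\beta$ with $f(0)=x$ and $f(\infty)\neq x$. Fix such an $f$ and put $y=f(\infty)$.

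The relative deformation theory of $N'\to E$ at $f$ has tangent space $H^0$ and obstructions in $H^1$, where $H^i=H^i(f^*T_X(-0-\infty))$. Their dimensions satisfy $h^0-h^1=l-n=-2$. The equation $s$ of $E$ induces a map
$$ds:H^1\longrightarrow H^1\big(f^*\mathcal O(E)(-0-\infty)\big)\cong k^{a+1}.$$
It is surjective, because $f^*T_X\to f^*\mathcal O(E)$ is nonzero at $0$.

Every obstruction lies in the kernel of $ds$. Indeed, an obstruction is represented by the differences of local lifts $f_i$ over a small extension, with prescribed values in $E$ at $0$ and $\infty$. The map being lifted factors through $E$. So the $f_i^*s$ form a $0$-cochain of $f^*\mathcal O(E)(-0-\infty)$, and its coboundary is the image of the obstruction cocycle.

It follows that $\widehat{\mathcal O}_{N',f}$ is the quotient of $\widehat{\mathcal O}_{E,y}[[t_1,\dots,t_{h^0}]]$ by $h^1-a-1$ elements. Its dimension is thus at least $m+a-1$. In both cases of the lemma, (F2) gives $\dim N'\le m+a-1$. So these elements form a regular sequence.

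Hence $N$ is Cohen–Macaulay of pure dimension $m+a-2$, and it has finite Tor-dimension over $E$. By the Auslander–Buchsbaum formula, the direct image of $\mathcal O_N$ locally has projective dimension at most $2-a$.

For $a=2$ this proves (1). For $a=1$ the direct image is locally the cokernel of an injective square matrix. The determinants define an effective Cartier divisor with support $\Lambda(x)\setminus\{x\}$, and it extends across the smooth point $x$. ∎

The following lifting argument is the one used by Zhuang [Zh]; see also [Da].

**Lemma 6.3.** *Let $Y$ be an integral Gorenstein projective variety, and let $G\cong\mathbb P^{m-1}$ be a divisor in its smooth locus. Let $D$ be an effective Cartier divisor, possibly zero, that does not contain $G$. Suppose that $-(K_Y+G+\varepsilon D)$ is ample for all small $\varepsilon>0$. Then $Y$ is Frobenius split.*

*Proof.* By duality, for a power $q$ of $p$, the sections of $\omega^{1-q}$ are the maps $\mathrm{Fr}_{q*}\mathcal O\to\mathcal O$ [BK, Chapter 1].

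Projective space is globally $F$-regular. So for $q\gg0$ some splitting of $G$ is given by a section of $\mathcal A|_G$, where $\mathcal A=\omega_Y(G)^{1-q}(-D)$. For $q\gg0$ the bundle $\mathcal A$ is ample.

The $j$-th iterate of this splitting is a section of $\mathcal A^{(q^j-1)/(q-1)}|_G$. For $j\gg0$ it lifts to $Y$, by Serre vanishing. By adjunction, the lift gives a map $\theta:\mathrm{Fr}_{q^j*}\mathcal O_Y\to\mathcal O_Y$ which induces the iterated splitting on $G$. The global function $\theta(1)$ equals $1$ on $G$, and hence everywhere. ∎

On a Frobenius split Gorenstein projective variety we have
$$H^i(\omega\otimes A)=0\qquad\text{for } i>0 \text{ and } A \text{ ample}. \tag{6.2}$$
Indeed, $\omega\otimes A$ is a direct summand of $\mathrm{Fr}_{q*}(\omega\otimes A^q)$, and Serre vanishing applies.

Now fix a general point $x\in E$. Let $\tilde E\to E$ be its blow-up, with exceptional divisor $G\cong\mathbb P^{m-1}$.

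### 6.2. The case $a=1$

Here $-K_E\equiv mL$, and Lemmas 2.1 and 2.2 apply at $x$. Put $d=L^m$ and $P(t)=\chi(E,tL)$.

Serre duality and the numerical invariance of $\chi$ give $P(-m-t)=(-1)^mP(t)$. Hence
$$P(t)=\frac d{m!}\Big(t+\frac m2\Big)^m+(\text{terms of degree}\le m-2).$$
Its $(m-1)$-st finite difference is $d(t+m-\frac12)$, which must be integer valued. So $d$ is even.

If $\Lambda(x)=E$, Lemma 2.2(2) gives $0=(L-G)^m=d-1$, which is impossible. So Lemma 6.2 provides a Cartier divisor with support $\Lambda(x)$. Let $D$ be its strict transform. By Lemma 6.1, $D\equiv\gamma L-\mu G$ with $\gamma>0$.

By Lemma 2.2(2), $L-G$ is nef on $D$, and
$$0=(L-G)^{m-1}\cdot D=\gamma d-\mu .$$
So $D\equiv\gamma(L-dG)$, with $d\ge2$. The class $L-G$ is then a positive combination of $L$ and $D$. Being nef on $D$, it is nef on $\tilde E$. Hence $L-tG$ is ample for $0<t<1$. In particular, for small $\varepsilon>0$ the class
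$$-(K_{\tilde E}+G+\varepsilon D)\equiv m(L-G)-\varepsilon\gamma(L-dG) \tag{6.3}$$
is ample. By Lemma 6.3, $\tilde E$ is Frobenius split, and therefore so is $E$.

By (6.2), $P(t)=h^0(tL)$ for $t>-m$. So $P$ vanishes at $-1,\dots,-(m-1)$. Also $P(0)=1$ and $P(-m)=(-1)^m$. These values determine $P$:
$$P(t)=\frac{(2t+m)(t+1)\cdots(t+m-1)}{m!}.$$
Thus $d=2$ and $h^0(L)=m+2$.

We claim that $|L|$ is base point free. Let $\Delta\in|L-2G|$. Then $(L-G)^{m-1}\cdot\Delta=0$, so the nef class $L-G$ is not big on any component of $\Delta$. The ampleness of (6.3) forces $\mathrm{Supp}\,\Delta\subset\mathrm{Supp}\,D$.

So a nonzero section of $L\otimes\mathfrak m_x^2$ has no zero outside $\Lambda(x)$, and hence $h^0(L\otimes\mathfrak m_x^2)\le1$. Since $h^0(L)=m+2$, such a section exists, and $H^0(L)\to L/\mathfrak m_x^2L$ is surjective. The section shows that there are no base points outside $\Lambda(x)$. The surjectivity shows that $|L|$ induces the complete system $|\mathcal O_{\mathbb P^1}(1)|$ on the normalization of each minimal curve through $x$. This proves the claim.

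We get a finite map $E\to\mathbb P^{m+1}$ with nondegenerate image. Since $L^m=2$, it is birational onto an integral quadric. Such a quadric is normal, so the map is an isomorphism.

Finally, $H|_E\equiv0$, so (6.2) gives $h^0(H|_E)=\chi(\mathcal O_E)=1$. Thus $H|_E$ is trivial and the contraction exists. This is case (c).

### 6.3. The case $a=2$

The pullback of $H$ to $U_x$ is trivial on the fibres and on $\sigma$, so it is trivial. Take the norm along the finite flat map of Lemma 6.2(1). It shows that a multiple of $H$ is trivial on $E\setminus\{x\}$, and hence on $E$. So the contraction exists and maps $E$ to a point, for every $p$.

Now assume that $p\ne2$ or that $n$ is odd. In the second case $K_X\cdot\beta$ is odd and $L\cdot\beta=2$, so some line bundle on $X$ has degree one on $\beta$. In both cases Lemmas 2.1 and 2.2 apply at $x$.

The map $U_x\to\tilde E$ is surjective, so $L-2G$ is nef. Hence
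$$-(K_{\tilde E}+G)\equiv\tfrac{m+1}2L-mG$$
is ample, and so is $-K_{\tilde E}$. By Lemma 6.3 with $D=0$, the variety $\tilde E$ is Frobenius split.

By (6.2), $H^1(\tilde E,L-3G)=0$. So $H^0(\tilde E,L-2G)\to H^0(G,\mathcal O(2))$ is surjective. The strict transforms of the minimal curves through $x$ cover $\tilde E$, meet $G$, and have degree zero on $L-2G$. Therefore $|L-2G|$ is base point free. The morphism it defines embeds $G$ and maps $\tilde E$ onto the image of $G$. We obtain a retraction $h:\tilde E\to G$ with $L-2G=h^*\mathcal O(2)$.

The line bundle $h^*\mathcal O(1)+G$ is trivial on $G$, so it descends to a line bundle $A$ on $E$ with $2A=L$. The system $|A-G|$ is base point free, and $H^1(\tilde E,A-G)=0$ by (6.2). So $|A|$ is base point free on $E$.

Finally, $(A-G)^m=0$ gives $A^m=1$. Hence $|A|$ defines a finite birational map $E\to\mathbb P^m$, which is an isomorphism. This is case (d), and Theorem 2 is proved. ∎

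## 7. Proof of Corollary 4

Suppose that $K_Y+(m-1)A$ is not nef. By the cone theorem there is an extremal rational curve $C$ with
$$(m-1)A\cdot C<-K_Y\cdot C\le m+1 .$$
As $m\ge3$, this forces $A\cdot C=1$ and $-K_Y\cdot C\ge m$.

Let $X=\mathbb P_Y(\mathcal O\oplus A)$, of dimension $n=m+1$. Let $E\cong Y$ be the section with normal bundle $A^{-1}$, and let $E_\infty$ be the disjoint section, which is nef. Add to $E_\infty$ the pullback of a supporting divisor for the ray of $C$. The sum is nef, and on $\overline{NE}(X)$ it vanishes exactly on the ray spanned by $C\subset E$. So this ray is extremal on $X$.

We have $E\cdot C=-1$. The ray is therefore non-nef, and its length is $-K_Y\cdot C-1\ge n-2$. Case (d) of Theorem 2 cannot occur, and cases (a), (b) and (c) give the three listed pairs.

If $-K_Y\equiv mA$, then $(\mathbb P^m,\mathcal O(1))$ is excluded, and the bundle case is excluded as in (6.1). So $Y$ is a quadric. ∎
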